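\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{covthm}{Covering theorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\begin{document}

\title[The Steinhaus problem along sparse dilations]{The higher dimensional Steinhaus problem\\ along sparse sequences of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the distinct gaps between the numbers $m\cdot\alpha \bmod 1$, where $m$ runs over the integer points of a dilated convex set in $\RR^d$, $d\geq 2$. Haynes and Marklof proved that, for almost every $\alpha$, their number is unbounded and has finite lower limit along every sequence of dilations with $R_{i+1}/R_i\to1$. We determine how far this condition can be relaxed. Unboundedness persists for ratios up to $(\log R_i)^{1/d+o(1)}$, and the lower limit stays finite for ratios up to any power of $\log R_i$. Both ranges are best possible for every convex set. We also compute, for every sequence of dilations, the Hausdorff dimension of the set of $\alpha$ for which the number of gaps tends to infinity. For the sequences of Haynes and Marklof it equals $d^2/(d+1)$.
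\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Steinhaus problem}

By a \emph{convex body} we mean a bounded convex set with non-empty interior, not necessarily open or closed. Given a convex body $\cD\subset\RR^d$ and $\alpha\in\RR^d$, mark on the circle $\RR/\ZZ$ the points
\begin{equation}
m\cdot\alpha \bmod 1,\qquad m\in\ZZ^d\cap\cD,
\end{equation}
and write $G(\alpha,\cD)$ for the number of different lengths among the arcs joining neighbouring points.

When $d=1$ this number never exceeds three, by the three gap theorem. Its behaviour under dilations of $\cD$ in higher dimensions is the subject of a question of Erd\H{o}s, recorded by Geelen and Simpson \cite{GS}. The generic case was treated by Haynes and Marklof \cite[Theorem 1]{HM}. For $d\geq2$ they found a single set of $\alpha$, of full measure, on which
\begin{equation}\label{diverge}
\sup_i G(\alpha,R_i\cD)=\infty
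\end{equation}
and
\begin{equation}\label{bdd}
\liminf_i G(\alpha,R_i\cD)<\infty
\end{equation}
hold for all convex bodies $\cD$ and all increasing sequences $R_i\to\infty$ which are subexponential, in the sense that $R_{i+1}/R_i\to1$.

Since the sequence may depend on $\alpha$, some growth condition is needed. Our first result identifies the exact one, which turns out to be different for the two assertions. Let $\psi:(0,\infty)\to(1,\infty)$ be non-decreasing. A \emph{$\psi$-sequence} is an increasing sequence of positive numbers $R_i\to\infty$ with $R_{i+1}\leq\psi(R_i)R_i$ for all large $i$. Put
\begin{equation}
\sigma(\psi)=\liminf_{R\to\infty}\frac{\log\psi(R)}{\log\log R}\in[0,\infty].
\end{equation}

\begin{thm}\label{thm:one}
For $d\geq2$ there is a set $P\subset\RR^d$ with null complement such that the following statements hold for all $\alpha\in P$, all convex bodies $\cD\subset\RR^d$ and all $\psi$ as above.
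\begin{enumerate}
\item[(i)] Every $\psi$-sequence satisfies \eqref{diverge} if and only if $\sigma(\psi)\leq 1/d$.
\item[(ii)] Every $\psi$-sequence satisfies \eqref{bdd} if and only if $\sigma(\psi)<\infty$. In that case the lower limit is at most a constant depending only on $d$ and $\sigma(\psi)$.
\end{enumerate}
\end{thm}

The case $\psi=2$ already contains the theorem of Haynes and Marklof. Note that the critical exponent is included in (i), so that ratios as large as $(\log R_i)^{1/d}(\log\log R_i)^{100}$ are allowed. We produce many gaps from good rational approximations to $\alpha$. By Khintchine's theorem, a single approximation to a typical $\alpha$ does not remain good over a range of this length. The critical case therefore uses long chains of approximations, and the number of gaps has to be kept large while one approximation hands over to the next.

The set $P$ cannot be all of $\RR^d$. Boshernitzan and Dyson showed that $G(\alpha,R\cD)$ is bounded in $R$ for badly approximable $\alpha$; see Bleher, Homma, Ji, Roeder and Shen \cite{BHJRS}, where unbounded examples are also given. For the square, Berth\'e and Kim \cite{BK} constructed explicit unbounded examples, and bounded ones which are not badly approximable. Two recent papers let the shape of the domain vary. Haynes \cite{Hay} proves unboundedness over rectangles for cubic $\alpha$, and Arnoux, Berth\'e, Kim, Steiner and Thuswaldner \cite{ABKST} build domains adapted to $\alpha$ with only $d+1$ gap lengths.

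\subsection{The exceptional set}

Badly approximable vectors show that the exceptional set for \eqref{diverge} has full Hausdorff dimension. Our second result measures the exceptional set for \eqref{bdd}, with no condition on the sequence. For an increasing sequence $R_i\to\infty$ let
\begin{equation}\label{theta}
\begin{split}
U_L&=\{s\in\RR \mid |s-\log R_i|\leq L \text{ for some } i\},\\
\theta&=\lim_{L\to\infty}\ \limsup_{S\to\infty}\frac{\vol(U_L\cap[0,S])}{S}\in[0,1].
\end{split}
\end{equation}

\begin{thm}\label{thm:two}
Let $d\geq2$. For every convex body $\cD\subset\RR^d$ and every increasing sequence of positive numbers $R_i\to\infty$,
\begin{equation}\label{dim1}
\dim_H\Big\{\alpha\in\RR^d \;\Big|\; \lim_{i\to\infty}G(\alpha,R_i\cD)=\infty\Big\}=d-\frac{\theta d}{d+1}.
\end{equation}
Moreover,
\begin{equation}\label{dim2}
\dim_H\Big\{\alpha\in\RR^d \;\Big|\; \lim_{R\to\infty}G(\alpha,R\cD)=\infty\Big\}=\frac{d^2}{d+1}.
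\end{equation}
\end{thm}

Sequences with bounded ratios have $\theta=1$. In the setting of \cite{HM}, assertion \eqref{bdd} thus fails on a set of dimension exactly $d^2/(d+1)$. For the square considered by Erd\H{o}s, the number of gaps tends to infinity for a set of pairs of dimension $4/3$. The number $d^2/(d+1)$ is the dimension of the set of singular vectors, found by Cheung \cite{Ch} for $d=2$ and by Cheung and Chevallier \cite{CC} in general. The upper bound in \eqref{dim2} can be deduced from their theorem and \cite{HM}, so the main point is the lower bound.

For $d\geq3$, convexity can be dropped from both theorems. It suffices that $\cD$ is non-empty, bounded and contained in the closure of its interior, provided the constant in Theorem \ref{thm:one}(ii) may depend on $\cD$. This is explained at the end of Section \ref{sec:gaps}. We do not know whether the same is true for $d=2$.

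\subsection{Outline}

Section \ref{sec:gaps} gives Diophantine criteria for few gaps and for many gaps. The first is a quantitative form of an argument in \cite[Section 2]{HM}. The second, Proposition \ref{prop:many}, is the main new ingredient; its planar case uses closely spaced points on a line, as does \cite[Proposition 5]{HM}. In Section \ref{sec:chains} we build chains of rational points which meet this criterion at all scales. Here we adapt the Farey lattice construction of \cite{Ch,CC}, adding control of directions. Theorems \ref{thm:one} and \ref{thm:two} are proved in Sections \ref{sec:one} and \ref{sec:two}. The matching bounds in both come from a covering theorem of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}.

\section{Gaps in terms of rational approximations}\label{sec:gaps}

From now on $d\geq2$. We write $|x|$ for the Euclidean norm, $\hat x=x/|x|$, and $\lambda_1(\Lambda)\leq\lambda_2(\Lambda)\leq\cdots$ for the successive minima of a lattice $\Lambda$, whose dual is $\Lambda^*$. For $\alpha\in\RR^d$ and $R>0$ define the unimodular lattice
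\begin{equation}
\cL(\alpha,R)=\big\{\big(R(p-q\alpha),R^{-d}q\big)\;\big|\;(p,q)\in\ZZ^d\times\ZZ\big\},
\end{equation}
and put $\lambda(\alpha,R)=\lambda_1(\cL(\alpha,R))$. Then $\lambda(\alpha,1)=1$, and
\begin{equation}\label{dual}
\cL(\alpha,R)^*=\big\{\big(R^{-1}m,R^{d}(m\cdot\alpha+n)\big)\;\big|\;(m,n)\in\ZZ^d\times\ZZ\big\}.
\end{equation}
The width of a convex body $\cB$ with respect to a vector $\xi$ is $W_\cB(\xi)=\sup_{x,x'\in\cB}\xi\cdot(x-x')$. Khintchine's flatness theorem \cite[Chapter VII]{Bar} provides $\kappa=\kappa(d)$ such that a convex body $\cB\subset\RR^{d+1}$ meets a lattice $\Lambda$ whenever $W_\cB(\xi)\geq\kappa$ for all non-zero $\xi\in\Lambda^*$.

\begin{prop}\label{prop:few}
Let $R,Q>0$, and suppose that $R\,W_\cD(p-q\alpha)\geq\kappa$ for all non-zero $(p,q)\in\ZZ^d\times\ZZ$ with $|q|\leq Q$. Then $G(\alpha,R\cD)\ll_d R^d\vol(\cD)/Q$.
\end{prop}

\begin{proof}
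Let $\Lambda=\cL(\alpha,1)^*$ and $\cB=R\cD\times(0,\kappa/Q)$. For $(p,q)\neq0$ we have
\[
W_\cB(p-q\alpha,q)=R\,W_\cD(p-q\alpha)+\kappa|q|/Q\geq\kappa,
\]
so every translate of $\cB$ meets $\Lambda$. Taking the translates $\cB-(k,0)$ with $k\in\ZZ^d\cap R\cD$, we see that all gaps are shorter than $\kappa/Q$. Each gap length is therefore the last coordinate of a point of $\Lambda\cap(\cB-\cB)$. Since $\cB+\Lambda=\RR^{d+1}$, the body $\cB$ contains a fundamental domain of $\Lambda$. The number of such points is thus at most $\vol(\cB-\cB+\cB)\ll_d\vol(\cB)$.
\end{proof}

If $\lambda(\alpha,R_0)\geq\rho$, then $|p-q\alpha|\geq\rho/(2R_0)$ for all non-zero $(p,q)$ with $|q|\leq\rho R_0^d/2$. As $W_\cD(\xi)\gg_\cD|\xi|$, we obtain the following.

\begin{cor}\label{cor:few}
For every $\rho>0$ there is $\tau=\tau(\rho,\cD)\geq1$ such that $\lambda(\alpha,R_0)\geq\rho$ implies $G(\alpha,R\cD)\ll_{\rho,\cD}(R/R_0)^d$ for all $R\geq\tau R_0$.
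\end{cor}

We turn to lower bounds. Rational points are always written $r=p/q$, with $(p,q)\in\ZZ^{d+1}$ primitive and $q\geq1$, and likewise $r'=p'/q'$, $r_n=p_n/q_n$. To $r$ we attach the lattices
\begin{equation}
\Lambda_r=\ZZ^d+\ZZ r,\qquad L_r=\Lambda_r^*=\{m\in\ZZ^d\mid m\cdot r\in\ZZ\},
\end{equation}
of covolumes $1/q$ and $q$.

Let $\alpha$ be \emph{totally irrational}, meaning that $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\QQ$. If $k,k'\in\ZZ^d\cap R\cD$ and $k'\cdot\alpha$ is the next marked point after $k\cdot\alpha$, we call $k'-k$ a \emph{gap vector}. Different gap vectors give different lengths, so there are exactly $G(\alpha,R\cD)$ of them.

Write $\alpha=r+\beta$, and assume that
\begin{equation}\label{cluster}
Rq|\beta|\diam\cD<1 .
\end{equation}
The \emph{cluster} of $k\in\ZZ^d$ is the set $(k+L_r)\cap R\cD$, ordered by the linear form $x\mapsto\beta\cdot x$. The values of this form on $R\cD$ lie in an interval $J$ of length less than $1/q$. The cluster of $k$ is mapped into the arc $k\cdot p/q+J$, and these $q$ arcs are disjoint. This gives two sources of gap vectors.
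\begin{itemize}
\item The difference of two consecutive points of a cluster is a gap vector.
\item Let $e\in\ZZ^d$ satisfy $e\cdot p\equiv1\bmod q$. If the clusters of $k$ and $k+e$ are non-empty, then the vector from the last point of the former to the first point of the latter is a gap vector.
\end{itemize}
The next lemma shows that a cluster cannot be traversed in short steps alone.

\begin{lem}\label{lem:step}
Let $L\subset\RR^d$ be a lattice with $\lambda_2(L)\leq\delta$, and let $\ell$ be a linear form which is injective on $L$. Let $A$ be a finite subset of a coset $k+L$, containing all points of the coset within distance $2\delta$ of $k$. If $A$ is ordered by $\ell$, then there are consecutive points $x,x'\in A$ with $\ell(x')>\ell(x)\geq\ell(k)$ and $|x'-x|>\delta$.
\end{lem}

\begin{proof}
Among the vectors of $L$ of length at most $\delta$, let $v$ have the least positive value of $\ell$, and let $v'$ have the least positive value among those not parallel to $v$. Then $k'=k+v'-v$ lies in $A$, and $0<\ell(k'-k)<\ell(v')$. Hence each step $g$ between consecutive points on the way from $k$ to $k'$ has $0<\ell(g)<\ell(v')$. If all these steps had length at most $\delta$, they would all be parallel to $v$. But their sum $v'-v$ is not.
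\end{proof}

The indices of the vectors $\nu_i$ below are always read modulo $2$.

\begin{prop}\label{prop:many}
For every convex body $\cD$ there are unit vectors $\nu_0,\nu_1$ with the following property. For each $K$ there is $\eta\in(0,1)$ such that $G(\alpha,R\cD)\geq K$ whenever $\alpha$ is totally irrational and, for some $r\in\QQ^d$ and some $i$,
\begin{enumerate}
\item[(a)] $\beta=\alpha-r$ satisfies $Rq|\beta|\leq\eta$ and $|\hat\beta-\nu_{i+1}|\leq\eta$;
\item[(b)] $L_r$ contains $d-1$ linearly independent vectors $m$ with $|m|\leq\eta R$ and $|\hat m\cdot\nu_i|\leq\eta$;
\item[(c)] there is $e\in\ZZ^d$ with $e\cdot p\equiv1\bmod q$ and $|e|\leq\eta R$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the directions.} Call a unit vector $\nu$ \emph{exposing} if $\nu\cdot x$ attains its maximum on $\overline\cD$ at only one point. We choose exposing vectors as follows.
\begin{itemize}
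\item If $d\geq3$, let $\nu_0=\nu_1=\hat x$, where $x$ is a point of $\overline\cD$ of largest norm.
\item If $d=2$ and $\overline\cD$ is a parallelogram, with vertices $x_*\pm V_0$ and $x_*\pm V_1$, define $\nu_i$ by $\nu_i\cdot V_{i+1}=0$ and $\nu_i\cdot V_i>0$.
\item In the remaining planar cases let $\nu_0=\nu_1$ be exposing and, if $\overline\cD$ is a polygon, not orthogonal to any non-zero integer combination of its edge vectors. Only countably many directions are excluded.
\end{itemize}
Suppose that the assertion fails for some $K$. Then there is a sequence of data $(\alpha,r,R)$ satisfying (a)--(c) with $\eta\to0$ and a fixed $i$, for which $G(\alpha,R\cD)<K$. All limits below are taken along this sequence or a subsequence. Put $\nu=\nu_i$ and $\nu'=\nu_{i+1}$. By (b) we have $R\to\infty$. By (a) we have $\hat\beta\to\nu'$, and we may assume \eqref{cluster}.

\emph{Step 2: two short vectors.} Suppose that $\lambda_2(L_r)/R\to0$, as is always the case when $d\geq3$. Given $\epsilon>0$, choose an interior point $y$ of $\cD$ so close to the point exposed by $\nu'$ that the cap
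\[
\{x\in\overline\cD\mid\nu'\cdot x\geq\nu'\cdot y\}
\]
has diameter less than $\epsilon$. Let $\cD$ contain the ball of radius $3\delta$ about $y$, and choose $k\in\ZZ^d$ with $k/R\to y$. Eventually Lemma \ref{lem:step} applies to the cluster of $k$, with $\delta R$ in place of $\delta$. For the resulting points $x,x'$, all limit points of $x/R$ and $x'/R$ lie in the cap. So for all but finitely many terms of the sequence there is a gap vector $g$ with $\delta<|g|/R<\epsilon$. We now repeat the argument with $\delta$ in place of $\epsilon$. After $K$ rounds we have $K$ different gap vectors, a contradiction.

\emph{Step 3: rows.} Now let $d=2$. We may take the vector $m$ in (b) to be primitive in $L_r$, with $m\cdot\beta>0$. Each coset of $L_r$ is a union of \emph{rows}, that is, cosets of $\ZZ m$, which lie on parallel lines at distance $q/|m|$. Pass to a subsequence with
\[
\hat m\to u,\qquad \frac{q}{|m|R}\to a\in[0,\infty].
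\]
Then $u\cdot\nu=0$. Since $\lambda_2(L_r)\leq|m|+q/|m|$, Step 2 allows us to assume $a>0$. A \emph{limit gap} is a limit of vectors $g/R$, where $g$ is a gap vector. There are fewer than $K$ limit gaps.

Let $z=\nu\cdot x+\mathrm{const}$, normalised to range over $[0,w]$ on $\overline\cD$. For $0<z<w$ let $f_-(z)<f_+(z)$ be the extreme values of $u\cdot x$ on the chord of $\overline\cD$ with coordinate $z$. The function $f_+$ is concave and $f_-$ is convex.

Fix $z\in(0,w)$, omitting the finitely many values for which $z+a\ZZ$ contains $0$ or $w$. (If $a=\infty$, read $z+a\ZZ$ as $\{z\}$.) Choose $k\in\ZZ^2$ so that $k/R$ tends to an interior point of $\cD$ with coordinate $z$. Since $m/R\to0$, the non-empty rows of the cluster of $k$, scaled by $1/R$, converge to the chords with coordinates in $z+a\ZZ$. Their first and last points converge to the ends given by $f_-$ and $f_+$, respectively. Since $e/R\to0$, the same holds for the cluster of $k+e$.

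\emph{Step 4: parallelograms.} Let $\overline\cD=\{x_*+sV_i+tV_{i+1}\mid |s|+|t|\leq1\}$. The chords are the segments on which $s$ is constant, and $\nu'\cdot x$ is an increasing function of $t$ alone. Take a chord with $s>0$ small. Every other limit chord of its cluster has a larger value of $|s|$, and hence a strictly smaller range of $t$ at both ends. So the first and last points of the scaled clusters of $k$ and $k+e$ converge to the ends of the chosen chord. It follows that $-2(1-s)V_{i+1}$ is a limit gap for infinitely many $s$, a contradiction.

\emph{Step 5: other planar bodies.} Here $\hat\beta\to\nu$. Eventually, therefore, a cluster is traversed one row after another, in order of increasing $z$. If $a\geq w$ there is only one row, and $(f_-(z)-f_+(z))u$ is a limit gap. This gives infinitely many limit gaps, because $f_+-f_-$ is positive and tends to $0$ as $z\to w$.

If $a<w$, let $j\geq1$ be the integer with $ja<w\leq(j+1)a$, and put
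\begin{align*}
J_1&=(0,w-a),& J_2&=(w-a,ja),& J_3&=(ja,w),\\
c_1&=a,& c_2&=-(j-1)a,& c_3&=-ja.
\end{align*}
A row with limit coordinate $z\in J_l$ is followed by a row with limit coordinate $z+c_l$. This row belongs to the same cluster if $l=1$, and to the next cluster otherwise. Hence
\[
c_l\nu+\big(f_-(z+c_l)-f_+(z)\big)u
\]
is a limit gap for all but finitely many $z\in J_l$. By continuity, $f_+(z)-f_-(z+c_l)$ is constant on $J_l$. Thus $f_+$ is both concave and convex on $J_l$, and so affine there.

The graph of $f_+$ therefore consists of segments over $J_1,J_2,J_3$, with edge vectors $E_1,E_2,E_3$, where $E_2=0$ if $J_2$ is empty. The graph of $f_-$ consists of $E_3,E_2,E_1$, in this order. The two graphs end at the same point, since $\nu$ is exposing, and so they also begin at the same point. As $\overline\cD$ is not a parallelogram, it is a hexagon, and the slopes of $E_1,E_2,E_3$ are strictly decreasing. In particular $E_1+E_2$ and $E_2+E_3$ are not parallel. However,
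\[
\nu\cdot(E_1+E_2)=ja=j\,\nu\cdot(E_2+E_3),
\]
which contradicts the choice of $\nu$.
\end{proof}

The set $\cD$ enters the rest of the paper only through Propositions \ref{prop:few} and \ref{prop:many}. Suppose that it is merely non-empty, bounded and contained in the closure of its interior. For $d\geq3$, Steps 1 and 2 above apply unchanged. In Proposition \ref{prop:few} we impose the hypothesis for a ball $\cD_0\subset\cD$, form $\cB$ with $\cD_0$, and count lattice points in $R(\cD-\cD)\times(0,\kappa/Q)$ in the same way. This gives $G(\alpha,R\cD)\ll_\cD R^d/Q$, and with it the extension stated in the introduction.

\section{Chains of rational points}\label{sec:chains}

We begin with a crude form of Schmidt's theorem on the shapes of sublattices \cite{Sch98}. What matters is that the constants $c$ and $C$ do not depend on $\rho$.

\begin{lem}\label{lem:count}
Let $n\geq2$ and $0<\eta<1$. There are $c,C>0$, depending only on $n$ and $\eta$, such that the following holds for all $\rho>0$ and $X\geq X_0(n,\eta,\rho)$. If $\Lambda\subset\RR^n$ is a unimodular lattice with $\lambda_1(\Lambda)\geq\rho$ and $\nu$ is a unit vector, then at least $cX^n$ primitive vectors $y\in\Lambda$ satisfy
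\[
X\leq|y|\leq\tfrac32X,\qquad|\hat y-\nu|\leq\eta,\qquad\lambda_{n-1}(\Lambda^*\cap y^\perp)\leq CX^{1/(n-1)}.
\]
\end{lem}

\begin{proof}
These lattices, and their duals, form compact families. By M\"obius inversion, the number of primitive $y$ satisfying the first two conditions is asymptotic to $1/\zeta(n)$ times the volume of the region, uniformly in $\Lambda$ and $\nu$. So it is at least $2cX^n$ for a suitable $c$. The lattice $\Lambda^*\cap y^\perp$ has covolume $|y|$, which settles the case $n=2$.

Let $n\geq3$ and $Y=\epsilon X^{1/(n-1)}$. For primitive $m\in\Lambda^*$ with $|m|\leq Y$, the lattice $\Lambda\cap m^\perp$ has covolume $|m|$ and first minimum at least $\rho$. Its last minimum is therefore $O_{n,\rho}(|m|)$, which is less than $X$ when $X$ is large. So it has $O_n(X^{n-1}/|m|)$ points of length at most $2X$. For $Y$ large in terms of $\rho$, the sum of $1/|m|$ over these $m$ is $O_n(Y^{n-1})$. Hence only $O_n(\epsilon^{n-1}X^n)$ of our vectors $y$ have $\lambda_1(\Lambda^*\cap y^\perp)\leq Y$. Fix $\epsilon=\epsilon(n,\eta)$ so that this number is at most $cX^n$. The remaining $y$ satisfy the third condition, by Minkowski's second theorem.
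\end{proof}

For $0<\rho\leq1$, call $r\in\QQ^d$ \emph{$\rho$-regular} if $\lambda_1(\Lambda_r)\geq\rho q^{-1/d}$. This implies $\lambda(r,q^{1/d})\geq\rho$. Let $B(r)$ be the closed ball with centre $r$ and radius $q^{-1-1/d}$. A set of rational points is \emph{$Q$-separated} if their denominators lie in $[Q,2Q]$ and their balls are at mutual distance at least $Q^{-1-1/d}$.

If $r\neq r'$ are $\rho$-regular with denominators in $[Q,2Q]$, then $q'(r-r')$ is a non-zero vector of $\Lambda_r$, and so $|r-r'|\geq\rho(2Q)^{-1-1/d}$. Any finite set of such points therefore has a $Q$-separated subset of proportion $\gg_d\rho^d$. We pass to such a subset at the end of the next two proofs.

\begin{lem}\label{lem:free}
There are $\rho_0,c_0\in(0,1)$, depending only on $d$, with the following property. If $\lambda(\alpha,R)\geq\rho$ and $t$ is large in terms of $d$ and $\rho$, then there is a $tR^d$-separated set of at least $c_0t^{d+1}$ points which are $\rho_0$-regular and whose balls lie within distance $\frac13R^{-d-1}$ of $\alpha$.
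\end{lem}

\begin{proof}
Apply Lemma \ref{lem:count} to $\cL(\alpha,R)$, with $\nu=(0,\ldots,0,1)$, $\eta=1/5$ and $X=5t/4$. Each vector obtained corresponds to a point $r$ with $tR^d\leq q\leq2tR^d$ and $|r-\alpha|\leq\frac14R^{-d-1}$. By \eqref{dual}, the short dual vectors orthogonal to it yield $d$ linearly independent vectors $m\in L_r$ with $|m|\ll_d Rt^{1/d}\leq q^{1/d}$. Every non-zero vector of $\Lambda_r$ has a non-zero integer scalar product with one of them. So $r$ is $\rho_0$-regular for a suitable $\rho_0$.
\end{proof}

Let $0<\eta<1$ and let $\nu$ be a unit vector. We call $r'$ an \emph{$(\eta,\nu)$-successor} of $r$ if
\begin{enumerate}
\item[(S1)] $|\widehat{r'-r}-\nu|\leq\eta/2$;
\item[(S2)] $4\eta^{-1}(q')^{-1-1/d}\leq|r'-r|\leq\frac12\eta\,q^{-1}(q')^{-1/d}$;
\item[(S3)] there are $d-1$ linearly independent vectors of $L_{r'}$ orthogonal to $r'-r$, and a vector $e\in\ZZ^d$ with $e\cdot p'\equiv1\bmod q'$, all of length at most $\eta(q')^{1/d}$.
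\end{enumerate}
These conditions become weaker as $\eta$ increases. By (S2) we have $q'>q$ and $B(r')\subset B(r)$.

\begin{lem}\label{lem:window}
Let $r'$ be an $(\eta,\nu_i)$-successor of $r$, and $r''$ an $(\eta,\nu_{i+1})$-successor of $r'$. If $\alpha\in B(r'')$ and $q'\leq R^d\leq q''$, then conditions \textup{(a)--(c)} of Proposition \ref{prop:many} hold for the point $r'$.
\end{lem}

\begin{proof}
By (S2), $|\alpha-r''|\leq\frac14\eta|r''-r'|$. Hence $q'|\alpha-r'|\leq\eta(q'')^{-1/d}\leq\eta/R$, and the directions of $\alpha-r'$ and $r''-r'$ differ by at most $\eta/2$. With (S1) this gives (a). Conditions (b) and (c) follow from (S1) and (S3) for the pair $r,r'$.
\end{proof}

\begin{lem}\label{lem:succ}
For $0<\eta<1$ there are $\epsilon,c\in(0,1)$, depending only on $d$ and $\eta$, such that the following holds for all $\rho\in(0,1]$ and $t\geq t_0(d,\eta,\rho)$. For every unit vector $\nu$, every $\rho$-regular point $r$ has a $tq$-separated set of at least $ct^d$ successors of type $(\eta,\nu)$ which are $\epsilon$-regular. Their balls lie in the shell
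\begin{equation}\label{shell}
\big\{\alpha\;\big|\;\epsilon/2\leq t^{1/d}q^{1+1/d}|\alpha-r|\leq4\epsilon\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $C$ be the constant of Lemma \ref{lem:count} for $n=d$ and $\eta/2$. Choose $\epsilon\leq\eta/6$ with $C(2\epsilon)^{1/(d-1)}\leq\eta/d$, and apply that lemma to $q^{1/d}\Lambda_r$ with $X=2\epsilon t^{(d-1)/d}$. Let $y$ be one of the vectors obtained, so that $x=q^{-1/d}y$ is primitive in $\Lambda_r$.

The map $(p',q')\mapsto p'-q'r$ sends $\ZZ^{d+1}$ onto $\Lambda_r$ with kernel $\ZZ(p,q)$. So $x$ has at least $t/2$ preimages with $tq\leq q'\leq2tq$. For each of them, $(p,q)$ and $(p',q')$ form a basis of the group of integer vectors mapped into $\RR x$. In particular $(p',q')$ is primitive, and $r'=r+x/q'$ has denominator $q'$. Different pairs $(x,q')$ give different points $r'$, and so we obtain $\gg_{d,\eta}t^d$ points. They satisfy (S1), as well as
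\begin{equation}\label{dist}
q\,(q')^{1/d}|r'-r|=|y|\,(q/q')^{(d-1)/d}\in[\epsilon,3\epsilon].
\end{equation}
For large $t$ this yields (S2), and also shows that $B(r')$ lies in the shell \eqref{shell}.

By the choice of $y$ there are linearly independent $m_1,\ldots,m_{d-1}\in L_r\cap x^\perp$ with
\[
|m_l|\leq Cq^{1/d}X^{1/(d-1)}\leq\frac\eta d\,(q')^{1/d}.
\]
They belong to $L_{r'}$, since $m_l\cdot r'=m_l\cdot r$. As $x$ is primitive, there is $e\in L_r$ with $e\cdot x=1$, and then $e\cdot p'=q'(e\cdot r)+1\equiv1\bmod q'$. Subtracting an integer combination of the $m_l$, we may assume that $|e|\leq|x|^{-1}+\sum_l|m_l|$. Since $|x|^{-1}\leq(q')^{1/d}/(2\epsilon t)$, condition (S3) holds for large $t$.

Finally, let $v=p''-q''r'$ be a non-zero vector of $\Lambda_{r'}$, where $(p'',q'')\in\ZZ^{d+1}$. If $v\cdot m_l\neq0$ for some $l$, then $|v|\geq1/|m_l|\geq(q')^{-1/d}$. Otherwise $v\in\RR x$, and so $p''-q''r\in\RR x$. Then $(p'',q'')$ is an integer combination of $(p,q)$ and $(p',q')$, and $v$ is an integer multiple of $q(r'-r)$. By \eqref{dist}, $|v|\geq\epsilon(q')^{-1/d}$. Thus $r'$ is $\epsilon$-regular.
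\end{proof}

Given $\eta,\nu_0,\nu_1$, a \emph{chain} is a sequence $r_0,\ldots,r_n$ in which each $r_k$, $k\geq1$, is an $(\eta,\nu_k)$-successor of $r_{k-1}$. The positive exponent $\delta$ in the next proposition is responsible for the critical case of Theorem \ref{thm:one}. It comes from using many values of $t$ at once, as in the lower bound for Dirichlet improvable vectors in \cite{CC}.

\begin{prop}\label{prop:chains}
Fix $\eta,\nu_0,\nu_1$. There are $T>2$ and $\delta\in(0,1)$ such that, for every $\rho_0$-regular point $r_0$ and every $H\geq1$, there is a finite family of chains $r_0,\ldots,r_n$ (of varying lengths) with
\[
q_1\leq Tq_0,\qquad Hq_0<q_n\leq THq_0,
\]
whose final balls $B(r_n)$ are disjoint and have total volume at least $(TH)^{\delta-1}\vol B(r_0)$.
\end{prop}

\begin{proof}
Take $\epsilon,c$ from Lemma \ref{lem:succ}, and put $\rho=\min(\rho_0,\epsilon)$. Let $t_0\geq2$ be admissible in that lemma, and choose an integer $N\geq2^{d+1}/c$. The children of a $\rho$-regular point $r$ of generation $k-1$ are defined to be its $(\eta,\nu_k)$-successors supplied by Lemma \ref{lem:succ} for the $N$ values $t=9^{dl}t_0$, $0\leq l<N$. They are again $\rho$-regular. Their balls are disjoint, because the shells \eqref{shell} are disjoint. With $T=2\cdot9^{dN}t_0$ we have $q'\leq Tq$ and
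\[
\sum_{r'}(q/q')^d\geq Nc\,2^{-d}\geq2 .
\]
Hence $\sum_{r'}(q/q')^{d+\delta}\geq1$ for $\delta=\log2/\log T$.

Grow the tree from $r_0$, stopping each branch at its first point with $q_n>Hq_0$. Replacing a point by its children does not decrease the sum of $q^{-d-\delta}$. So the final points satisfy $\sum(q_0/q_n)^{d+\delta}\geq1$, and therefore
\[
\sum\frac{\vol B(r_n)}{\vol B(r_0)}=\sum(q_0/q_n)^{d+1}\geq(TH)^{\delta-1}.\qedhere
\]
\end{proof}

\section{Cusp excursions; proof of Theorem \ref{thm:one}}\label{sec:one}

We use the following result of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite[Theorem 1.5 and Remark 1.6]{KKLM}.

\begin{covthm}
For every sufficiently large $b$ there are $\rho\in(0,1)$ and $C>0$ with the following property. Let $\lambda(\alpha_0,R)\geq\rho$, let $N$ be a positive integer, and let $0<\phi<1$. Consider those $\alpha$ with $|\alpha-\alpha_0|<R^{-d-1}$ for which $\lambda(\alpha,b^lR)<\rho$ for at least $\phi N$ of the indices $l=1,\ldots,N$. They can be covered by $C(\log b)^{3N}b^{(d+1-\phi)dN}$ balls of radius $(b^NR)^{-d-1}$.
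\end{covthm}

In the notation of \cite{KKLM} this is the case $m=d$, $n=1$, $t=\log b$, $x=\cL(\alpha_0,R)$. We have chosen $\rho$ so that their compact set $Q(t)$ lies in $\{\lambda_1\geq\rho\}$, a compact set on which their function $C(x)$ is bounded.

As $G(\alpha,R\cD)$ is $\ZZ^d$-periodic in $\alpha$, we work in $[0,1)^d$. For given $b$ and $\rho$, an integer $j\geq0$ is a \emph{good level} for $\alpha$ if $\lambda(\alpha,b^j)\geq\rho$, and a \emph{bad level} otherwise. Level $0$ is always good.

\begin{lem}\label{lem:return}
Let $\sigma>1/d$. There are an integer $b\geq2$ and $\rho,c>0$ such that almost every $\alpha$ has the following property. For all large integers $J$ and all integers $N\geq\sigma\log_bJ$, at least $cN$ of the levels in $[J,J+N]$ are good.
\end{lem}

\begin{proof}
Choose $\phi<1$ and $\omega$ with $1/\sigma<\omega<\phi d$. Then take $b$ so large that the covering theorem applies and $(\log b)^3b^{-\phi d}\leq b^{-\omega}$. Let $A_{j,N}$ be the set of $\alpha\in[0,1)^d$ for which level $j$ is good and at least $\phi N$ of the next $N$ levels are bad. The points for which level $j$ is good are covered by $O(b^{d(d+1)j})$ open balls of radius $b^{-(d+1)j}$ centred at such points. Applying the covering theorem to each of these balls, we get $\vol A_{j,N}\ll b^{-\omega N}$. This bound is summable over the pairs with $N\geq\sigma\log_b(j+1)$. So almost every $\alpha$ lies in $A_{j,N}$ for only finitely many such pairs.

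Given $J$ and $N$ as in the statement, let $j$ be the last good level before $J$, and put $N'=J+N-j$. If $J$ is large, then $\alpha\notin A_{j,N'}$. Thus at least $(1-\phi)N'\geq(1-\phi)N$ of the levels in $(j,J+N]$ are good, and they all lie in $[J,J+N]$.
\end{proof}

Fix the constants $b,\rho,c$ belonging to $\sigma=1$. The \emph{cubes of level $j$} are the half-open cubes of side $b^{-(d+1)j}$ which partition $[0,1)^d$. Such a cube is \emph{good} if level $j$ is good for one of its points. For two points of the cube, the lattices $\cL(\cdot,b^j)$ differ by a shear of norm at most $1+\sqrt d$. So every $\alpha$ in a good cube satisfies
\begin{equation}\label{goodcube}
\lambda(\alpha,b^j)\geq\rho_1:=\rho/(1+\sqrt d).
\end{equation}

Let $\cP$ be a property of pairs $(\alpha,R)$, and let $\gamma>0$. We say that $\cP$ has \emph{cost at most $\gamma$} if there is $C_0\geq1$ such that, for every good cube $I$ of level $j$ and every $Z\geq2$, there is a set $E(I)\subset I$ with these properties:
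\begin{itemize}
\item $\cP$ holds for all $\alpha\in E(I)$ and $C_0b^j\leq R\leq C_0Zb^j$;
\item $E(I)$ is a union of cubes of level at most $j+O(\log Z)$;
\item $\vol E(I)\gg Z^{-\gamma}\vol I$.
\end{itemize}
The implied constants must not depend on $I$ or $Z$.

\begin{prop}\label{prop:runs}
If $\cP$ has cost at most $\gamma$, then there is $A>0$ such that almost every $\alpha$ satisfies the following.
\begin{enumerate}
\item[(i)] If $0<\sigma<1/\gamma$, then for all large $X$ the property $\cP$ holds for all $R$ in some interval $[Y,Y(\log X)^\sigma]\subset[X^{1/2},X]$.
\item[(ii)] For all large $X$ the property $\cP$ holds for some $R\in[X,X(\log X)^A]$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $Z$. Choose a positive integer $N\ll\log Z$ and a number $\varpi\gg Z^{-\gamma}$ such that, for each good cube $I$ of level $j$, the set $E(I)$ is a union of cubes of level $j+N$ and $\vol E(I)\geq\varpi\vol I$.

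Let $\cJ$ be an interval of levels. Given $\alpha$, let $j_1$ be the first level in $\cJ$ at which the cube containing $\alpha$ is good, and let $j_{l+1}$ be the first such level which is at least $j_l+N$. Say that the $l$th trial fails if $\alpha\notin E(I)$, where $I$ is its cube of level $j_l$. The set of $\alpha$ for which $j_l$ exists and the first $l-1$ trials fail is a disjoint union of such cubes $I$. By induction, the first $l$ trials exist and fail on a set of measure at most $(1-\varpi)^l$. It follows that the points which have at least $n$ good levels in $\cJ$, but lie in no $E(I)$ with $I$ of level in $\cJ$, have measure at most
\begin{equation}\label{trials}
\exp(-\varpi n/N).
\end{equation}

For (i), choose a rational $\sigma'\in(\sigma,1/\gamma)$, and take $\cJ=[2J,3J]$, $Z=J^{\sigma'}$ and $n=cJ$. Then $\varpi n/N\gg J^{1-\gamma\sigma'}/\log J$, so \eqref{trials} is summable over $J$. By Lemma \ref{lem:return} and the Borel--Cantelli lemma, for almost every $\alpha$ and all large $J$ there is $j\in[2J,3J]$ such that $\cP$ holds on $[C_0b^j,C_0J^{\sigma'}b^j]$. Now put $J=\lceil\frac14\log_bX\rceil$.

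For (ii), take $Z=2$, $\cJ=[J,J+\lceil A'\log J\rceil]$ and $n=cA'\log J$. If $A'$ is a large constant, then \eqref{trials} is at most $J^{-2}$. We conclude in the same way, with $J=\lceil\log_bX\rceil$.
\end{proof}

We apply this to two families of properties. The first, $\cP_1(\eta,\nu_0,\nu_1)$, states that conditions (a)--(c) of Proposition \ref{prop:many} hold for some $r$ and $i$.

\begin{lem}\label{lem:cost1}
$\cP_1(\eta,\nu_0,\nu_1)$ has cost at most $\gamma$ for some $\gamma<d$.
\end{lem}

\begin{proof}
Let $I$ be a good cube of level $j$. By \eqref{goodcube} we can apply Lemma \ref{lem:free} at its centre, with $R=b^j$ and a fixed $t\geq1$. We obtain a $\rho_0$-regular point $r_0$ with $tb^{dj}\leq q_0\leq2tb^{dj}$ and $B(r_0)\subset I$. Note that $\vol B(r_0)\gg\vol I$. Use Proposition \ref{prop:chains} with $H=(C_0Z)^d$, where $C_0=(2Tt)^{1/d}$. By Lemma \ref{lem:window}, $\cP_1$ holds on each final ball $B(r_n)$ for $q_1\leq R^d\leq q_n$, and hence for $C_0b^j\leq R\leq C_0Zb^j$. These balls have total volume $\gg Z^{-d(1-\delta)}\vol I$. Each of them has radius $\gg(Zb^j)^{-d-1}$, and so contains a cube of comparable volume and of level at most $j+O(\log Z)$.
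\end{proof}

For the second family, let $M\geq2$ be an integer and $B\in\SL(d,\QQ)$, and write $\|\xi\|=|B\xi|_\infty$. The property $\cP_2(B,M)$ states that
\[
R\,\|p-q\alpha\|\geq c_M:=\tfrac13(2\,d!)^{-1/d}M^{-2}
\]
for all non-zero $(p,q)\in\ZZ^d\times\ZZ$ with $|q|\leq R^d$. The proof of the next lemma is the simplex argument of Davenport and Schmidt; cf.\ \cite[Chapter III]{Sch80}.

\begin{lem}\label{lem:cost2}
If $M$ is large in terms of $d$, then $\cP_2(B,M)$ has cost at most $(d+1)\log2/\log M$.
\end{lem}

\begin{proof}
A \emph{box of size $h$} is a translate of $B^{-1}[0,h]^d$, and its \emph{triple} is the concentric box of size $3h$. Let $I$ be a good cube of level $j$, and put $R_0=b^j$. Then $I$ contains a box of size $h_0\asymp_B R_0^{-d-1}$. Put $h_k=h_0M^{-k}$, and define $Q_k$ by $2\,d!\,(3h_k)^dQ_k^{d+1}=1$.

A non-degenerate simplex whose vertices are rational points with denominators at most $Q_k$ has volume at least $1/(d!\,Q_k^{d+1})>(3h_k)^d$. So all such points in the triple of a box of size $h_k$ lie on one hyperplane. Divide the box into $M^d$ boxes of size $h_{k+1}$, and discard those whose triple meets this hyperplane. Only $O_d(M^{d-1})$ are discarded, so at least half survive. Starting from the box of size $h_0$, we perform $n\geq1$ such steps. Every surviving $\alpha$ satisfies
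\[
\|p-q\alpha\|\geq qh_{k+1}\qquad(p\in\ZZ^d,\ 1\leq q\leq Q_k,\ 0\leq k<n).
\]

Let $(p,q)\neq0$ with $0\leq q\leq R^d\leq Q_{n-1}$. If $Q_{k-1}<q\leq Q_k$ for some $k\geq1$, then
\[
R\,\|p-q\alpha\|\geq q^{1+1/d}h_{k+1}\geq Q_{k-1}^{1+1/d}h_{k-1}M^{-2}=c_M .
\]
If $q\leq Q_0$, then $\|p-q\alpha\|\gg_{B,M}1/R_0$. This follows from \eqref{goodcube} when $q\leq\rho_1R_0^d/2$, and from the bound $qh_1$ otherwise. Hence, for a suitable $C_0$, the property $\cP_2$ holds whenever $C_0R_0\leq R\leq Q_{n-1}^{1/d}$.

The least $n$ with $Q_{n-1}^{1/d}\geq C_0ZR_0$ is $(d+1)\log Z/\log M+O(1)$. The surviving boxes have total volume $\gg2^{-n}\vol I$, and each contains a cube of comparable volume and of level at most $j+O(\log Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix a countable dense set of unit vectors. Let $P$ consist of the totally irrational $\alpha$ whose representative in $[0,1)^d$ satisfies
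\begin{itemize}
\item the conclusion of Lemma \ref{lem:return} for every rational $\sigma>1/d$;
\item the conclusions of Proposition \ref{prop:runs} for every $\cP_1(\eta,\nu_0,\nu_1)$ with $\eta$ rational and $\nu_0,\nu_1$ in the dense set, and for every $\cP_2(B,M)$ covered by Lemma \ref{lem:cost2}.
\end{itemize}
The complement of $P$ is null. Fix $\alpha\in P\cap[0,1)^d$, $\cD$ and $\psi$.

We record two observations. First, for each $K$ one of our countably many properties $\cP_1$ implies $G(\alpha,R\cD)\geq K$. Indeed, in Proposition \ref{prop:many} we may move $\nu_0,\nu_1$ by up to $\eta/2$, provided we replace $\eta$ by any positive number at most $\eta/2$. Second, a $\psi$-sequence meets the interval $[Y,Y\psi(X)]$ whenever $Y$ is large and $Y\leq X$, as one sees from its last term below $Y$.

\emph{Sufficiency in} (i). Let $\sigma(\psi)\leq1/d$, and fix $K$. By Lemma \ref{lem:cost1} and Proposition \ref{prop:runs}(i) there is $\sigma>1/d$ such that, for all large $X$, we have $G(\alpha,R\cD)\geq K$ throughout an interval $[Y,Y(\log X)^\sigma]\subset[X^{1/2},X]$. There are arbitrarily large $X$ with $\psi(X)\leq(\log X)^\sigma$, and for these a given $\psi$-sequence meets the interval. This proves \eqref{diverge}.

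\emph{Sufficiency in} (ii). Let $\sigma=\sigma(\psi)+1<\infty$. Choose $M=M(d,\sigma)$ so that the cost in Lemma \ref{lem:cost2} is less than $1/\sigma$. By John's theorem, $\overline\cD$ contains an ellipsoid of volume $\gg_d\vol\cD$. As $\SL(d,\QQ)$ is dense in $\SL(d,\RR)$, we can therefore choose $B$ with $W_\cD(\xi)\gg_d(\vol\cD)^{1/d}\|\xi\|$. Apply Proposition \ref{prop:few} with $Q=R^d$ and with $\tau R$ in place of $R$, for a suitable $\tau\asymp_d c_M^{-1}(\vol\cD)^{-1/d}$. It shows that $\cP_2(B,M)$ implies
\[
G(\alpha,\tau R\cD)\ll_d c_M^{-d}.
\]
Let $Y$ be given by Proposition \ref{prop:runs}(i). Then $\tau Y\leq X$ for large $X$. As before, a $\psi$-sequence meets $[\tau Y,\tau Y(\log X)^\sigma]$ for arbitrarily large $X$. This proves \eqref{bdd}, with a bound depending only on $d$ and $\sigma(\psi)$.

\emph{Necessity in} (i). Let $\sigma$ be rational, with $1/d<\sigma<\sigma(\psi)$. By Lemma \ref{lem:return} and Corollary \ref{cor:few} there are $C$ and $K$ such that, for all large $X$, the interval $[X,CX(\log X)^\sigma]$ contains an $R$ with $G(\alpha,R\cD)\leq K$. Starting from a large $R_1$, we can thus choose successively $R_{i+1}\in[2R_i,\psi(R_i)R_i]$ with $G(\alpha,R_{i+1}\cD)\leq K$. This $\psi$-sequence violates \eqref{diverge}.

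\emph{Necessity in} (ii). Let $\sigma(\psi)=\infty$. Starting from a large $R_1$, let $R_{i+1}$ maximise $G(\alpha,R\cD)$ over $R\in[2R_i,\psi(R_i)R_i]$. By Lemma \ref{lem:cost1} and Proposition \ref{prop:runs}(ii), for every $K$ this maximum is at least $K$ once $i$ is large. This $\psi$-sequence violates \eqref{bdd}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\emph{Step 1: the upper bound in \eqref{dim1}.} We may assume that $\theta>0$. Fix $0<\phi<\theta$ and a large $b$. Take $\rho$ from the covering theorem and $\tau$ from Corollary \ref{cor:few}. Suppose that $G(\alpha,R_i\cD)\to\infty$. By that corollary, for each $L$ and all large $i$ we have
\[
\lambda(\alpha,e^s)<\rho\qquad\text{for}\quad\log(R_i/\tau)-2L\leq s\leq\log(R_i/\tau).
\]
Up to a bounded set, the union of these intervals is a translate of $U_L$. The upper density of the bad levels of $\alpha$ is therefore at least that of $U_{L-\log b}$. Letting $L\to\infty$, we see that it is at least $\theta$. So for infinitely many $N$, at least $\phi N$ of the levels $1,\ldots,N$ are bad.

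The covering theorem applies with $R=1$ and any $\alpha_0$. Taking the union of its covers over all $N\geq N_0$, and letting $N_0\to\infty$, we find that the set of such $\alpha$ has Hausdorff dimension at most
\[
\frac{(d+1-\phi)d}{d+1}+\frac{3\log\log b}{(d+1)\log b}.
\]
Now let $b\to\infty$ and $\phi\to\theta$.

\emph{Step 2: a Cantor set.} Take $\nu_0,\nu_1$ from Proposition \ref{prop:many}. We build a tree of rational points with root $r_0=0$. Its generations $n\geq1$ are grouped into consecutive stages $k=1,2,\ldots$, each of length at least two. In stage $k$ we put $\eta_n=1/(k+1)$ and $t_n=T_k$, where $2\leq T_1<T_2<\cdots\to\infty$ are specified below. Let $Q_n=t_1\cdots t_n$, with $Q_n=1$ for $n\leq0$. Call generation $n$ \emph{constrained} if $Q_{n-2}\leq R_i^d\leq Q_{n+2}$ for some $i$, and \emph{free} otherwise.

The points of generation $n$ will have denominators in $[Q_n,2Q_n]$. Let $r$ belong to generation $n-1$, and put $t=Q_n/q\in[t_n/2,t_n]$. If generation $n$ is constrained, the children of $r$ are the $(\eta_n,\nu_n)$-successors given by Lemma \ref{lem:succ}. If it is free, they are the points given by Lemma \ref{lem:free} with $\alpha=r$ and $R=q^{1/d}$. In both cases they are $Q_n$-separated, and their balls lie in $B(r)$.

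All points up to the end of stage $k$ are $\rho$-regular for some $\rho$ depending only on $d$ and $k$. We can therefore fix the $T_k$, independently of the lengths of the stages, so large that both lemmas apply, and that in stage $k$ the number of children is at least
\begin{equation}\label{children}
t_n^{d-1/k}\quad\text{(constrained case)},\qquad t_n^{d+1-1/k}\quad\text{(free case)}.
\end{equation}
We then make the stages so long that, as $n\to\infty$,
\begin{equation}\label{slow}
\log t_{n+1}=o(\log Q_n),\qquad\sum_{\substack{l\leq n\\ l\text{ constrained}}}\log t_l\leq(\theta+o(1))\log Q_n .
\end{equation}
To see that the second condition can be met, let $n$ lie in stage $k$, and put $L=4\log T_{k+1}$. For constrained $l\leq n$, the interval $[\frac1d\log Q_{l-1},\frac1d\log Q_l]$ lies in $U_L$. Since $U_L$ has upper density at most $\theta$, we can begin stage $k\geq2$ so late that $\vol(U_L\cap[0,S])\leq(\theta+1/k)S$ for $S=\frac1d\log Q_n$, throughout that stage.

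Let $F$ be the set of limits of infinite branches of the tree. Let $\alpha\in F$ be totally irrational, with branch $(r_n)$. For large $i$, define $n$ by $q_n\leq R_i^d<q_{n+1}$. Then $Q_n\leq R_i^d\leq Q_{n+2}$, so generations $n$ and $n+1$ are both constrained. By Lemma \ref{lem:window}, conditions (a)--(c) hold with $R=R_i$ and $\eta=\eta_n$. Since $\eta_n\to0$, Proposition \ref{prop:many} gives $G(\alpha,R_i\cD)\to\infty$.

\emph{Step 3: its dimension.} Define a probability measure $\mu$ on $F$ by sharing the mass of each point equally among its children. By \eqref{children} and \eqref{slow}, each ball of generation $n$ has mass at most $Q_n^{-(d+1-\theta)+o(1)}$. A set $V$ with
\[
Q_{n+1}^{-1-1/d}\leq\diam V<Q_n^{-1-1/d}
\]
meets at most one ball of generation $n$. Using \eqref{slow} once more, we get
\[
\mu(V)\leq(\diam V)^{d(d+1-\theta)/(d+1)-o(1)}\qquad(\diam V\to0).
\]
By the mass distribution principle, $\dim_HF\geq d-\theta d/(d+1)$. This exceeds $d-1$, which is the dimension of the set of vectors that are not totally irrational. Removing those vectors from $F$ therefore does not lower its dimension, and \eqref{dim1} follows.

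Finally, take $R_i=i$, so that $\theta=1$. The set in \eqref{dim2} is contained in the set in \eqref{dim1}, which gives the upper bound. For this sequence every generation is constrained, and the argument of Step 2 applies to all large real $R$. So the set in \eqref{dim2} contains all totally irrational points of $F$, which gives the lower bound.\qed

\end{document}
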